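\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{warning}[theorem]{Warning}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Height Theorem for Associative DG Algebras of Polynomial Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue of Krull's height theorem for associative dg algebras over a polynomial ring in characteristic different from $2$: if the bar construction on the (simply connected) fiber has cohomology of polynomial growth of degree $k$, then the support has codimension at most $k$. This gives the algebraic form of the rank conjecture for products of spheres over a polynomial ring, with no commutativity assumption. It does not settle the conjecture for $(\Z/p)^r$ at odd primes.
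\end{abstract}

\subjclass[2020]{16E40; 16E45, 13D22, 57S17}
\keywords{rank conjecture, height theorem, Hochschild homology, Gauss--Manin connection}
\maketitle
\tableofcontents

\section{Introduction}

The rank conjecture predicts that $r\le k$ whenever $(\Z/p)^r$ acts freely on a product of $k$ spheres. Carlsson \cite{Car86} proposed to study such questions through free dg modules over a polynomial ring in $r$ variables. There one expects a module with nonzero, finite-dimensional cohomology to have rank at least $2^r$ (see also \cite[Conjecture~5.3]{ABI07}). VandeBogert \cite{Van26} recently proved this in characteristic $2$ and deduced the rank conjecture at $p=2$. In every other characteristic the algebraic statement is false, by Iyengar and Walker \cite{IW18}. R\"uping and Stephan \cite{RS22} used cup products to show that the counterexamples for $(\Z/p)^r$ do not come from spaces.

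It is therefore natural to ask how much can be recovered from a product. In characteristic $p$ one cannot expect that product to be strictly commutative. We show that for products of spheres, and over a polynomial ring, an associative product is enough.

\subsection{A little background}
Let $K$ be a field and let $R=K[x_1,\dots,x_r]$, with each $x_i$ in cohomological degree $2$. The following definition is modeled on the equivariant cochains of a simply connected space with a torus action.

\begin{definition}
The \emph{fiber} of an associative dg $R$-algebra $A$ is the dg algebra $\bar A=K\otimes^{L}_RA$. We call $A$ \emph{admissible} if $H(A)$ is bounded below, every $H^i(\bar A)$ is finite-dimensional, $H^0(\bar A)=K$, and $H^i(\bar A)=0$ for $i<0$ and for $i=1$.
\end{definition}

In the commutative case, the bound we are after is the algebra behind the theorem of Allday and Halperin on torus actions.

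\begin{theorem}[cf.\ \cite{AH78}, \cite{Hal85}]\label{thm:classical}
Let $A=R\otimes\Lambda(v_1,\dots,v_k)$ be a commutative dg $R$-algebra, with the $v_i$ of positive odd degree. Then the $R$-module $H(A)$ has Krull dimension at least $r-k$.
\end{theorem}

\begin{proof}
Let $f_i\in R$ be the image of $dv_i$ modulo $(v_1,\dots,v_k)$. Then $A\to R/(f_1,\dots,f_k)$ is a map of dg $R$-algebras. The annihilator of $H(A)$ thus lies in $(f_1,\dots,f_k)$, and Krull's height theorem applies.
\end{proof}

This proof does not survive the loss of commutativity. A square or a Massey power of $v_i$ can be a nonzero element of $R$, and then one cannot set $v_i=0$ without imposing further equations.

\subsection{Plan of the paper}
In \S2, we recall free models and the Gauss--Manin connection on the cyclic complex. In \S3, we define what it means for the fiber to have \emph{growth at most $k$} (Definition~\ref{def:growth}), bound Hochschild homology from above, and give examples. In \S4, we prove the main theorem.

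\begin{theorem}[Theorem~\ref{thm:main}; Corollary~\ref{cor:spheres}]
Suppose that $\operatorname{char}K\ne2$. Let $A$ be an admissible dg $R$-algebra whose fiber has finite-dimensional cohomology and growth at most $k$. Then $H(A)$ has Krull dimension at least $r-k$. In particular, if $H(\bar A)$ is the cohomology ring of a product of $k$ spheres and $H(A)$ is finite-dimensional, then $r\le k$.
\end{theorem}

We never produce $k$ equations for the support. We instead imitate the proof of Krull's theorem by Hilbert functions, using the following inequality.

\begin{theorem}[Theorem~\ref{thm:lower}]
If $\operatorname{char}K\neq2$, then every admissible dg $R$-algebra $A$ satisfies
\[
\dim_K\HH^{\le 6m}(A/R)\ \ge\ \frac14\binom{m+r}{r}\qquad\text{for all }m\ge1.
\]
\end{theorem}

In characteristic zero this follows quickly from the work of Goodwillie \cite{Goo85} and Getzler \cite{Get93}. The main point is odd characteristic, where $A$ need not lift to characteristic zero. There we take cyclic homology relative to a $p$-adic base, an idea which appears in the crystalline cyclic homology of Petrov and Vologodsky \cite{PV19}, and we count lengths in a truncation of it.

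Our results stop short of the topological conjecture at odd primes, because $H^*((\Z/p)^r;\F_p)$ has an exterior factor as well as a polynomial one. In Appendix~\ref{app}, we recall an example showing that this factor matters.

\subsection{Conventions and notation}
\begin{enumerate}
\item Gradings are cohomological, and signs and commutators follow the Koszul rule. We write $M^{\le n}=\bigoplus_{i\le n}M^i$.
\item A dg algebra over an evenly graded commutative ring $S$ is associative and unital, with $S$ central and with $S$-linear differential.
\item $\HH^n(A/S)$ is the part of Hochschild \emph{homology} in cohomological degree $n$. Hochschild cohomology is not used.
\item The letter $u$ denotes a polynomial variable of degree $2$, and $\partial_i=\partial/\partial x_i$.
\end{enumerate}

\section{Background on Hochschild Complexes}

This section collects the standard material on which the argument rests.

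\subsection{Recollection on free models}
The following is a relative form of the free models of Halperin and Lemaire \cite{HL88}. We write $T(V)$ for the tensor algebra.

\begin{lemma}\label{lem:model}
Every admissible dg $R$-algebra $A$ receives a quasi-isomorphism from a dg $R$-algebra $(R\otimes T(V),d)$, where $V$ is concentrated in degrees $\ge2$ and is finite-dimensional in each degree.
\end{lemma}

\begin{proof}
The Koszul resolution of $K$ has one generator in degree $0$, and all its other generators have positive degree. So if a dg $R$-module $N$ has no cohomology below degree $n$, then neither does $K\otimes^L_RN$, and
\begin{equation}\label{eq:nakayama}
H^n(N)\cong H^n(K\otimes^L_RN).
\end{equation}
In particular, the cone of $R\to A$ has no cohomology in degrees $\le1$.

Suppose we have a map $M_n=R\otimes T(V^{\le n})\to A$ whose cone $N$ has no cohomology in degrees $\le n$, starting with $M_1=R$. By \eqref{eq:nakayama}, the space $V^{n+1}=H^{n+1}(N)$ is finite-dimensional. Cocycles representing a basis of it define the differential on $V^{n+1}$ and an extension $M_{n+1}\to A$.

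The quotient $M_{n+1}/M_n$ consists of $V^{n+1}$ and terms of degree $\ge n+3$. Hence the new cone has no cohomology in degrees $\le n+1$. The union of the $M_n$ is the required model.
\end{proof}

We call such an algebra a \emph{free model}, and we always replace $A$ by one. The fiber is then $\bar A=A/(x_1,\dots,x_r)=T(V)$.

\subsection{Recollection on the Gauss--Manin connection}
Let $A$ be a dg $S$-algebra with a homogeneous $S$-basis containing $1$. The normalized Hochschild complex is
\[
C(A/S)=\bigoplus_{n\ge0}A\otimes_S(A/S)^{\otimes_S n},
\]
where $a_0[a_1|\cdots|a_n]$ has degree $\sum|a_i|-n$. An $S$-linear derivation $D$ of $A$ acts on it by an operator $L_D$, which applies $D$ to each entry in turn.

The differential is $b=L_d+b_0$, where $b_0$ multiplies cyclically adjacent entries. Its cohomology is $\HH(A/S)$. Connes' operator $B$ has degree $-1$, and $b+uB$ is a differential on $C(A/S)[u]$. We write $\mathbf1$ for the cycle $1[\,]$.

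\begin{example}\label{ex:koszul}
Let $E=S\otimes\Lambda(\eps)$, with $\eps$ of odd degree and $d\eps=\pi\in S$. Then $C(E/S)$ has the $S$-basis
\[
y_n=1[\eps|\cdots|\eps],\qquad z_n=\eps[\eps|\cdots|\eps]\qquad(n\ge0),
\]
with $n$ entries inside the brackets. These entries have even degree after the shift, so permuting them introduces no signs. We get
\[
by_n=By_n=0,\qquad bz_n=\pm\pi y_n,\qquad Bz_n=\pm(n+1)y_{n+1}.
\]
\end{example}

We will need the Cartan homotopy formula of Rinehart \cite{Rin63} and Goodwillie \cite{Goo85}. It holds over any commutative base ring. See \cite[\S4.1]{Lod98}, and \cite{Get93} for the graded signs.

\begin{fact}\label{fact:cartan}
Let $D$ be a homogeneous $S$-linear derivation of $A$ with $[d,D]=0$. There is an $S[u]$-linear operator $\iota_D=e_D+uE_D$ of degree $|D|+1$ on $C(A/S)[u]$ such that
\[
[b+uB,\iota_D]=\pm uL_D\qquad\text{and}\qquad\iota_D(\mathbf1)=0.
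\]
The operator $e_D$ applies $D$ to one entry and multiplies the result with $a_0$. The operator $E_D$ is a signed sum of terms which apply $D$ to one entry, permute the entries cyclically, and insert a $1$.
\end{fact}

The next statement is Getzler's construction of the Gauss--Manin connection \cite{Get93}, in the case where only the differential varies.

\begin{proposition}\label{prop:GM}
Let $W$ be a commutative ring and let $S=W[x_1,\dots,x_r]$. Let $A$ be a dg $S$-algebra with underlying graded algebra $S\otimes_WA_0$, where $A_0$ has a homogeneous $W$-basis containing $1$. Put $D_i=[\partial_i,d]$. Then, for a suitable sign,
\[
\nabla_i=u\partial_i\pm\iota_{D_i}
\]
is a $W[u]$-linear chain endomorphism of $C(A/S)[u]$ of degree $0$, and
\[
\nabla_i(g\mathbf1)=u(\partial_ig)\mathbf1\qquad\text{for all }g\in S[u].
\]
\end{proposition}

\begin{proof}
Here $\partial_i$ acts through the factor $S$, both on $A$ and on the graded module $C(A/S)=S\otimes_WC(A_0/W)$. The commutator $D_i$ is an $S$-linear derivation of degree $-1$. Differentiating $d^2=0$ gives $[d,D_i]=0$.

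The operators $b_0$ and $B$ are defined over $W$, so they commute with $\partial_i$. Thus $[\partial_i,b+uB]=L_{D_i}$, and both claims follow from Fact~\ref{fact:cartan}.
\end{proof}

\section{Algebras of Polynomial Growth}

We write $\Tor^{\bar A}(K,K)$ for the cohomology of the reduced bar construction on $\bar A$, graded by total degree. If $\bar A$ models the cochains of a simply connected space, this is the cohomology of the loop space.

\begin{definition}\label{def:growth}
The fiber of an admissible dg $R$-algebra has \emph{growth at most $k$} if
\[
\dim_K\Tor^{\bar A}(K,K)^{\le n}=O(n^k).
\]
\end{definition}

\subsection{An upper bound for Hochschild homology}
The following estimate is an algebraic version of the Serre spectral sequence for the free loop fibration.

\begin{proposition}\label{prop:upper}
For every admissible $A$ and every $n$, we have
\[
\dim_K\HH^{\le n}(A/R)\le\dim_KH^{\le n}(A)\cdot\dim_K\Tor^{\bar A}(K,K)^{\le n}.
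\]
\end{proposition}

\begin{proof}
Take a free model, and move all coefficients from $R$ into the entry $a_0$. As a graded vector space, $C(A/R)$ is then the tensor product over $K$ of $A$ and the reduced bar construction on $\bar A$. Each bar entry contributes degree at least $1$. So both factors are nonnegatively graded and finite-dimensional in each degree.

Filter by the degree of $a_0$. The terms of $b$ which preserve this degree form the bar differential of $\bar A$. The term applying $d$ to $a_0$ raises it by $1$. Every other term multiplies $a_0$ by an element of $A$ of positive degree, and so raises it by at least $2$. The spectral sequence therefore has
\[
E_2=H(A)\otimes_K\Tor^{\bar A}(K,K),
\]
and it converges to $\HH(A/R)$.
\end{proof}

\subsection{Examples of fibers of polynomial growth}
The growth can be bounded using only the cohomology ring of the fiber.

\begin{proposition}\label{prop:examples}
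Let $A$ be admissible and put $H=H(\bar A)$. The fiber has growth at most $k$ in each of the following cases.
\begin{enumerate}
\item The algebra $H$ has complexity at most $k$, meaning that
\[
\sum_{j\le n}\dim_K\Tor_j^H(K,K)=O(n^k).
\]
\item The algebra $H$ is a graded tensor product of $k$ algebras of the form $K[z]/(z^e)$.
\item The algebra $H$ is the cohomology ring of a product of $k$ spaces, each of which is a sphere of dimension $\ge2$ or a complex or quaternionic projective space.
\end{enumerate}
\end{proposition}

\begin{proof}
Filtering the bar construction by word length gives a spectral sequence from $\Tor^H(K,K)$ to $\Tor^{\bar A}(K,K)$. The augmentation ideal of $H$ lies in degrees $\ge2$, so $\Tor_j^H(K,K)$ lies in total degrees $\ge j$. This proves (1).

For $e\ge2$, the minimal resolution of $K$ over $K[z]/(z^e)$ has one generator in each homological degree. So (2) follows from (1) and the K\"unneth formula. Finally, (3) is a case of (2).
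\end{proof}

\section{Supports in the Case of Polynomial Growth}

We now bound Hochschild homology from below. We start in characteristic zero, where the mechanism is easiest to see.

\begin{proposition}\label{prop:charzero}
If $\operatorname{char}K=0$ and $A$ is admissible, then
\[
\dim_K\HH^{\le2m}(A/R)\ge\binom{m+r}{r}.
\]
\end{proposition}

\begin{proof}
Take a free model. Sending $V$ and the $x_i$ to zero gives a chain map $C(A/R)[u]\to K[u]$, which takes $g\mathbf1$ to $g(0,u)$.

Suppose that $g\mathbf1$ is a boundary. By Proposition~\ref{prop:GM}, so is $u^{|\alpha|}(\partial^\alpha g)\mathbf1$ for every multi-index $\alpha$. All derivatives of $g$ then vanish at $x=0$, and hence $g=0$. Thus $R[u]$ injects into the cohomology of $C(A/R)[u]$.

In degree $2m$, the source has dimension $\binom{m+r}{r}$. Filtering by powers of $u$ shows that the target has dimension at most $\dim_K\HH^{\le2m}(A/R)$.
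\end{proof}

\begin{warning}
This injectivity fails in characteristic $p$. In Example~\ref{ex:koszul}, the cycle $\pi^n\mathbf1$ is cohomologous to $\pm n!\,u^ny_n$. So for the Koszul algebra on an element $f\in R$, the cycle $f^p\mathbf1$ is already a boundary.
\end{warning}

\subsection{A digression into mixed characteristic}
Throughout this subsection, $K$ has odd characteristic $p$ and $A=(R\otimes T(V),d)$ is a free model. Let $W$ be a Cohen ring for $K$, that is, a complete discrete valuation ring with uniformizer $p$ and residue field $K$. Put $S=W[x_1,\dots,x_r]$.

Choose a homogeneous basis of $V$, and let $T$ be the tensor algebra over $S$ on that basis. Lift $d$ to an $S$-linear derivation $\delta$ of $T$ of degree $1$. Its square is a derivation which vanishes modulo $p$. Since $T$ has no $p$-torsion, we can write
\[
\delta^2=ph
\]
for a unique derivation $h$ of degree $2$, and $h$ commutes with $\delta$.

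Let $\eps$ have degree $-1$, and set $\tilde A=\Lambda(\eps)\otimes T$, so that $\eps$ is graded central. Extend $\delta$ and $h$ to derivations of $\tilde A$ which kill $\eps$. Let $\partial_\eps$ be the derivation which kills $T$ and sends $\eps$ to $1$.

\begin{lemma}
The derivation $\tilde d=\delta+p\,\partial_\eps-\eps h$ makes $\tilde A$ a dg $S$-algebra.
\end{lemma}

\begin{proof}
Each summand is a derivation of degree $1$. We have
\[
\partial_\eps^2=(\eps h)^2=0,\qquad[\delta,\partial_\eps]=0,\qquad[\delta,\eps h]=-\eps[\delta,h]=0,\qquad[\partial_\eps,\eps h]=h.
\]
Therefore $\tilde d^{\,2}=\delta^2-ph=0$.
\end{proof}

The complex $\tilde C=C(\tilde A/S)$ has an $S$-basis consisting of tensors of monomials in $\eps$ and the chosen generators.

\begin{definition}
The \emph{weight} of a basis tensor is the total number of copies of $\eps$ in it. Let $\Fil^N\subseteq\tilde C$ be the $S$-span of the elements $p^a\tau$, where $a\ge0$ and $\tau$ is a basis tensor of weight at least $N-a$.
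\end{definition}

\begin{lemma}\label{lem:filtered}
The operators $b$, $B$ and $\nabla_i$ preserve $\Fil^N[u]$. With respect to the differential $b$, we have
\[
H^n(\gr^w\tilde C)\cong\HH^{n+2w}(A/R)\qquad\text{for all }w\ge0.
\]
\end{lemma}

\begin{proof}
Multiplying entries, permuting them and inserting a $1$ do not lower the weight. Neither do $\delta$, $\eps h$, $\partial_i$ and
\[
D_i=[\partial_i,\delta]-\eps[\partial_i,h].
\]
The remaining operator $p\,\partial_\eps$ replaces one copy of $\eps$ by a factor of $p$. Together with the description of $\iota_{D_i}$ in Fact~\ref{fact:cartan}, this proves the first claim.

Let $\pi$ be the class of $p$ in $\gr^1$. The term $\eps h$ strictly raises the filtration, so it vanishes on the associated graded. Hence
\[
\gr\,\tilde C=C\bigl((A\otimes_KE)/R[\pi]\bigr),\qquad E=K[\pi]\otimes\Lambda(\eps),\quad d\eps=\pi.
\]
By the Eilenberg--Zilber theorem \cite[\S4.2]{Lod98}, the shuffle map
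\[
C(A/R)\otimes_KC(E/K[\pi])\longrightarrow\gr\,\tilde C
\]
is a quasi-isomorphism. It preserves weights when $\pi$ is given weight $1$.

By Example~\ref{ex:koszul}, the cohomology of $C(E/K[\pi])$ has the $K$-basis $y_0,y_1,\dots$. Since $y_w$ has weight $w$ and degree $-2w$, the second claim follows.
\end{proof}

The next lemma takes the place of evaluation at the origin.

\begin{lemma}\label{lem:functional}
There is a $W[u]$-linear map $\lambda\colon\tilde C[u]\to W[u^{\pm1}]$ such that
\begin{enumerate}
\item $\lambda\circ(b+uB)=0$;
\item $\lambda(g\mathbf1)=g(0,u)$ for all $g\in S[u]$;
\item $\lambda(\Fil^{2m}[u])\subseteq p^mW[u^{\pm1}]$ for all $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivations $\delta$ and $h$ preserve the positive-degree part of $T$. So sending the $x_i$ and the generators of $T$ to zero defines a map of dg algebras
\[
\tilde A\longrightarrow E_W=W\otimes\Lambda(\eps),\qquad d\eps=p,
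\]
lying over $S\to W$. The induced map $\tilde C[u]\to C(E_W/W)[u]$ preserves the weight filtrations.

In the notation of Example~\ref{ex:koszul}, the target has
\[
(b+uB)z_n=\pm p\,y_n\pm(n+1)u\,y_{n+1},\qquad(b+uB)y_n=0.
\]
Define $\lambda$ on it by
\[
\lambda(z_n)=0,\qquad\lambda(y_n)=\pm\frac{p^n}{n!}\,u^{-n}.
\]
We take $\lambda(y_0)=1$ and choose the remaining signs recursively so that (1) holds. Then (2) is clear.

Since $p$ is odd, $v_p(n!)\le n/(p-1)\le n/2$. So $p^n/n!$ lies in $W$ and has valuation at least $n/2$. If $a+n\ge2m$, then $\lambda(p^ay_n)$ has valuation at least $a+n/2\ge m$, which proves (3).
\end{proof}

\subsection{Returning to the height theorem}
We can now prove the lower bound in general.

\begin{theorem}\label{thm:lower}
Suppose that $\operatorname{char}K\ne2$, and let $A$ be an admissible dg $R$-algebra. Then for all $m\ge1$,
\[
\dim_K\HH^{\le6m}(A/R)\ge\frac14\binom{m+r}{r}.
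\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:charzero}, we may assume that $K$ has odd characteristic $p$. We estimate in two ways the length of the $W$-module
\[
M=H^{2m}\bigl((\tilde C/\Fil^{2m})[u],\ b+uB\bigr).
\]

The complex $\tilde C/\Fil^{2m}$ lies in degrees $\ge-4m$. So the filtration by powers of $u$ is finite in each degree. Refine it by the weight filtration. The graded pieces are the complexes $u^j\gr^w\tilde C$ with $j\ge0$ and $0\le w<2m$, and their differential is $b$. Lemma~\ref{lem:filtered} gives
\begin{equation}\label{eq:above}
\operatorname{length}M\le\sum_{w=0}^{2m-1}\sum_{j\ge0}\dim_K\HH^{2m+2w-2j}(A/R)\le2m\cdot\dim_K\HH^{\le6m}(A/R).
\end{equation}

For the opposite estimate, let $P$ be the degree $2m$ part of $S[u]$. It is a free $W$-module of rank $\binom{m+r}{r}$, and $g\mapsto g\mathbf1$ defines a $W$-linear map $P\to M$. Suppose that
\[
g=\sum_{|\alpha|\le m}g_\alpha\,x^\alpha u^{m-|\alpha|}
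\]
lies in the kernel. The operators $\nabla_i$ act on $M$ by Lemma~\ref{lem:filtered}. So Proposition~\ref{prop:GM} shows that $u^{|\alpha|}\partial^\alpha g$ lies in the kernel for every $\alpha$.

By Lemma~\ref{lem:functional}, the map $\lambda$ induces a map $M\to(W/p^m)[u^{\pm1}]$. Applying it to $u^{|\alpha|}(\partial^\alpha g)\mathbf1$, we find that
\[
\alpha!\,g_\alpha\equiv0\pmod{p^m}.
\]
Now $v_p(\alpha!)\le|\alpha|/(p-1)\le m/2$, so every $g_\alpha$ has valuation at least $m/2$. The kernel is therefore contained in $p^{\lceil m/2\rceil}P$, and
\begin{equation}\label{eq:below}
\operatorname{length}M\ge\frac m2\binom{m+r}{r}.
\end{equation}
Comparing \eqref{eq:above} and \eqref{eq:below} proves the theorem.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that $\operatorname{char}K\ne2$. Let $A$ be an admissible dg $R$-algebra whose fiber has growth at most $k$. If $\dim_KH^{\le n}(A)=O(n^s)$, then $r\le s+k$.

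In particular, if $H(\bar A)$ is finite-dimensional, then $H(A)$ is a finitely generated $R$-module of Krull dimension at least $r-k$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:lower} and Proposition~\ref{prop:upper} give
\[
\frac14\binom{m+r}{r}\le\dim_K\HH^{\le6m}(A/R)=O(m^{s+k}).
\]
Letting $m\to\infty$ shows that $r\le s+k$.

The minimal semifree resolution of $A$ as a dg $R$-module has underlying module $R\otimes H(\bar A)$. If $H(\bar A)$ is finite-dimensional, it follows that $H(A)$ is finitely generated. We may then take $s$ to be its Krull dimension.
\end{proof}

\begin{corollary}\label{cor:spheres}
Let $K$ be any field, and let $A$ be an admissible dg $R$-algebra such that
\[
H(\bar A)\cong H^*(S^{n_1}\times\cdots\times S^{n_k};K)
\]
as graded algebras, with all $n_i\ge2$. Then $H(A)$ has Krull dimension at least $r-k$. In particular, if $H(A)$ is finite-dimensional, then $r\le k$.
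\end{corollary}

\begin{proof}
If $\operatorname{char}K\ne2$, combine Theorem~\ref{thm:main} with Proposition~\ref{prop:examples}.

In characteristic $2$ the claim is a case of \cite[Theorem~A]{Van26}. That theorem concerns differential modules with a finite projective flag and nonzero homology, over a regular Noetherian domain of characteristic $2$. It says that the rank is at least $2^c$, where $c$ is the codimension of the homology. The minimal semifree resolution $R\otimes H(\bar A)$ has rank $2^k$ and is flagged by the degrees of its generators, so $c\le k$.
\end{proof}

The bound is attained for each $k\le r$ by the Koszul algebra on $x_1^2,\dots,x_k^2$. We can also phrase it as a rank theorem for actions of the exterior Hopf algebra on $r$ generators.

\begin{corollary}
Suppose that $\operatorname{char}K\ne2$. Let $(Q,d)$ be a nonnegatively graded associative dg $K$-algebra with the cohomology ring of a product of $k$ spheres of dimension $\ge2$. Let $\theta_1,\dots,\theta_r$ be derivations of $Q$ of degree $-1$ with $[d,\theta_i]=0$ and $[\theta_i,\theta_j]=0$ for all $i,j$. If the equivariant cohomology
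\[
H\Bigl(R\otimes Q,\ d+\sum_ix_i\theta_i\Bigr)
\]
is finite-dimensional, then $r\le k$.
\end{corollary}

\begin{proof}
The displayed complex is a dg $R$-algebra on which $x_1,\dots,x_r$ is a regular sequence. Its fiber is therefore $Q$, and Corollary~\ref{cor:spheres} applies.
\end{proof}

We close by comparing these statements with earlier ones.

For commutative algebras in characteristic zero, the results of \cite{AH78} and \cite{Hal85} are sharper than Theorem~\ref{thm:main}, since they count only the odd-dimensional spheres. The gain here is that neither commutativity nor characteristic zero is needed.

In characteristic $2$, the theorem of \cite{Van26} requires no product at all. The examples of \cite{IW18} show that its rank inequality fails in all other characteristics. Corollary~\ref{cor:spheres} restores that inequality for modules which carry an associative product with the fiber cohomology of a product of spheres. We do not know whether Theorem~\ref{thm:main} holds in characteristic $2$, where the estimate in Lemma~\ref{lem:functional} fails.

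For $(\Z/p)^r$ with $p$ odd, Hanke \cite{Han09} proved the rank conjecture when $p$ exceeds three times the total dimension. Okutan and Yal\c{c}{\i}n \cite{OY13} proved it when the dimensions are large compared to their differences. Corollary~\ref{cor:spheres} imposes no relation between the prime and the dimensions, but it concerns a different base and does not imply their theorems.

\appendix
\section{The Role of the Exterior Classes}\label{app}

One might hope that Theorem~\ref{thm:main} remains true when $R$ is replaced by the cochains on $B(\Z/p)^r$. The classical action of a Heisenberg group on projective space shows that it does not.

\begin{proposition}
Let $p$ be an odd prime and let $s\ge1$. The group $G=(\Z/p)^{2s}$ acts on $X=\mathbb{CP}^{p^s-1}$ in such a way that $H^*_G(X;\F_p)$ has Krull dimension at most $s$, although $\dim H^{\le n}(\Omega X;\F_p)=O(n)$.
\end{proposition}

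\begin{proof}
Let $U=(\Z/p)^s$, and identify $G$ with $U\times\operatorname{Hom}(U,\mathbb{C}^\times)$. Translations and multiplications by characters define a projective representation of $G$ on the space of functions $U\to\mathbb{C}$. This gives the action on $X$.

Commutators of lifts are scalars, and they define a nondegenerate alternating pairing on $G$. If a subgroup fixes a line, then its lifts act on that line by scalars, so their commutators are trivial. Every stabilizer is thus isotropic, and so has rank at most $s$.

By Quillen's theorem \cite[Theorem~7.7]{Qui71}, the Krull dimension of $H^*_G(X;\F_p)$ is the largest rank of a stabilizer. The last assertion follows from $\Omega\mathbb{CP}^N\simeq S^1\times\Omega S^{2N+1}$.
\end{proof}

Here the fiber has growth $1$, while the support has codimension at least $s$. Any extension of Corollary~\ref{cor:spheres} to $(\Z/p)^r$ must therefore use more about a product of spheres than the growth of its loop space homology.

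\end{document}
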